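\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}

\title{Airy's problem in non-Euclidean elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Airy's mean-square distortion of a map from a curved surface into the plane is also the model energy of non-Euclidean elasticity. We show that on every noncompact surface of genus zero and finite area its minimum over all Sobolev maps is attained and equals one half of its minimum over holomorphic maps. We deduce that Airy's projection of 1861 is the unique minimizer on a spherical cap, with no symmetry assumed, and that the cap has the largest minimal energy among simply connected surfaces with $|K|\le 1$ and given area less than $4\pi$.
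\end{abstract}

\maketitle

\section{Introduction}

A curved region cannot be drawn in the plane without errors of scale. In 1861, Airy \cite{Airy} proposed to choose the map for which the integral of the squared errors is least. He treated a spherical cap and admitted only azimuthal, that is, rotationally symmetric maps. This leads to an ordinary differential equation, whose solution, as corrected by James and Clarke \cite{JC}, is called Airy's projection. A map which is optimal without any such ansatz is called an \emph{ideal projection}, and the determination of ideal projections is regarded as a central problem of mathematical cartography \cite{BS}. Minimum-error projections are usually computed within special families, see, e.g., \cite{Kerkovits,Snyder}. For the largest error of scale, Milnor \cite{Milnor} proved that the best map of a cap is azimuthal. We know of no corresponding result for Airy's criterion.

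The same functional measures the energy needed to flatten a prestrained elastic body \cite{LP,MS}, and it is used in geometry processing as the as-rigid-as-possible energy \cite{LZXGG}. Its infimum is positive when the curvature does not vanish identically \cite{LP}, and a lower bound is given in \cite{KS}. Its value is known asymptotically for shrinking balls \cite{MS} and for almost compatible metrics \cite{KM}. The integrand is not rank-one convex, so the direct method does not yield minimizers. On flat domains, the equilibrium equations can be integrated by means of holomorphic functions, as in John's theory of harmonic materials \cite{John} and in the representation formula of Pinkall and Tervooren \cite{PT}. The restriction of the energy to conformal maps appears in \cite{HK}.

In this paper we reduce the global minimization problem, for an arbitrary metric, to a problem for one holomorphic function. This removes the symmetry assumption from Airy's solution and gives a sharp isoperimetric inequality for the nonlinear energy.

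Let $\Om\subset\bbC$ be open and connected, and let $\lambda\in L^2(\Om)$ be positive and continuous. We consider the surface
\[
M=(\Om,\lambda^2|\mathrm{d}z|^2),\qquad \mathrm{d}A=\lambda^2\dd x,
\]
where $\mathrm{d}x$ is the Lebesgue measure. By Koebe's uniformization theorem, every noncompact oriented Riemannian surface of genus zero and finite area has this form. In particular, so does every proper subdomain of a sphere or of an ellipsoid. For $f\in W^{1,2}_{\rm loc}(\Om;\bbC)$ we put
\[
p:=|f_z|/\lambda,\qquad q:=|f_{\bar z}|/\lambda,\qquad a:=p+q,\qquad b:=p-q .
\]
Thus $a$ and $|b|$ are the principal scales of $f$, and $b$ has the sign of the Jacobian. Airy's distortion is
\begin{equation}\label{e:airy}
\cA(f):=\int_M \big((a-1)^2+(b-1)^2\big)\dd A=\int_M\big(2(p-1)^2+2q^2\big)\dd A .
\end{equation}
The integrand equals $\dist^2(\lambda^{-1}\nabla f,SO(2))$, which is the form used in elasticity.

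The proofs apply to the more general energy of a harmonic material,
\begin{equation}\label{e:energy}
\cE(f):=\int_M\big(V(p)+\mu q^2\big)\dd A\in[0,\infty],
\end{equation}
under the following standing assumptions:
\begin{enumerate}
\item[(a)] $V\colon[0,\infty)\to[0,\infty)$ is continuous and strictly convex, and $V(1)=0$;
\item[(b)] $\mu$ is a positive constant.
\end{enumerate}
This allows, for instance, different weights for the errors of size and of shape. We define
\begin{equation}\label{e:W}
W(\sigma):=\min_{p\ge0}\big\{V(p)+\mu(p-\sigma)^2\big\},
\end{equation}
denote by $P(\sigma)$ the point at which the minimum is attained, and set
\begin{equation}\label{e:J}
\cJ(h):=\int_M W\big(|h'|/\lambda\big)\dd A\qquad\text{for holomorphic } h\colon\Om\to\bbC .
\end{equation}
For $\cE=\cA$ we have $W(\sigma)=(\sigma-1)^2$ and $P(\sigma)=(1+\sigma)/2$, so that
\begin{equation}\label{e:half}
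\cJ(h)=\int_\Om(|h'|-\lambda)^2\dd x=\tfrac12\,\cA(h).
\end{equation}
Finally, $\dot W^{1,2}(\bbC)$ is the space of all $v\in W^{1,2}_{\rm loc}(\bbC;\bbC)$ with $\nabla v\in L^2(\bbC)$. Rigid motions are understood to preserve orientation.

Our first result holds with no assumption on the curvature or on the boundary.

\begin{theorem}\label{t:reduction}
Both $\cE$ and $\cJ$ have minimizers, and
\[
\min\big\{\cE(f): f\in W^{1,2}_{\rm loc}(\Om;\bbC)\big\}=\min\big\{\cJ(h): h\text{ holomorphic in }\Om\big\}=:E(M).
\]
The minimizers of $\cE$ are exactly the maps $f=h+v$, where $h$ minimizes $\cJ$ and $v\in\dot W^{1,2}(\bbC)$ solves
\begin{equation}\label{e:v}
v_z=\chi_\Om\,\big(\lambda P(|h'|/\lambda)-|h'|\big)\,\xi
\end{equation}
for a measurable function $\xi$ with $|\xi|=1$ and $h'=|h'|\xi$. In this case $\nabla v=0$ a.e.\ outside $\Om$.
\end{theorem}

By \eqref{e:half}, the least value of Airy's distortion is exactly one half of its least value on holomorphic maps. If $\Om$ is bounded and $h$ is a nonconstant optimal holomorphic map, the corresponding minimizer of $\cA$ is
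\[
f(z)=h(z)+\frac1{2\pi}\int_\Om\frac{\lambda(\zeta)-|h'(\zeta)|}{\bar z-\bar\zeta}\,\frac{h'(\zeta)}{|h'(\zeta)|}\dd x(\zeta).
\]
If $\Om$ is a Lipschitz Jordan domain, the integral is constant outside $\Om$, hence zero. Then $f$ and $h$ give the region the same outline.

The second result settles Airy's problem for caps.

\begin{theorem}\label{t:cap}
Let $\Om=B_R=\{|z|<R\}$, and let $\lambda=\lambda(|z|)$ be positive, continuous and nonincreasing on $[0,R]$. Up to rigid motions, the only minimizer of $\cE$ is the azimuthal map
\begin{equation}\label{e:radial}
f(z)=\frac{2z}{|z|^2}\int_0^{|z|}\lambda(r)\,P\big(c_*/\lambda(r)\big)\,r\dd r ,
\end{equation}
where $c_*>0$ minimizes $c\mapsto\int_M W(c/\lambda)\dd A$.

In particular, consider the cap of angular radius $\theta<\pi$ on the unit sphere, for which $\lambda=2/(1+|z|^2)$ and $R=\tan(\theta/2)$. Up to rigid motions, the only minimizer of $\cA$ is Airy's projection
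\begin{equation}\label{e:airymap}
f(z)=z\,\bigg(\frac{\log(1+|z|^2)}{|z|^2}+\frac{\log(1+R^2)}{R^2}\bigg).
\end{equation}
For $\theta\le165^\circ$ this map is an orientation-preserving embedding of the closed cap.
\end{theorem}

The monotonicity of $\lambda$ holds for every smooth rotationally symmetric disc with Gauss curvature $K\ge0$, since $\log\lambda$ is then superharmonic. Polar caps of an ellipsoid of revolution are therefore included.

The third result says that the cap is the most expensive simply connected surface of its area.

\begin{theorem}\label{t:iso}
Let $M$ be a smooth simply connected Riemannian surface without boundary, not assumed complete, with $|K|\le1$ and area $A<4\pi$. Let $M_*$ be the open cap of area $A$ on the unit sphere. Then
\[
E(M)\le E(M_*),
\]
with equality if and only if $M$ is isometric to $M_*$. For Airy's distortion, with $\alpha:=A/4\pi$, this reads
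\begin{equation}\label{e:iso}
\min\cA\le4\pi\Big(\alpha-\frac{1-\alpha}{\alpha}\log^2(1-\alpha)\Big).
\end{equation}
\end{theorem}

In the limit of small regions, \eqref{e:iso} becomes the planar Saint-Venant inequality for clamped plates of Ashbaugh, Bucur, Laugesen, and Leylekian \cite{ABLL}, restricted to simply connected domains; see Remark~\ref{r:linear}.

The last result gives conditions under which the minimizer on a region without symmetry is a projection in the classical sense.

\begin{theorem}\label{t:embedding}
Let $\gamma\in(0,1)$ and assume one of the following:
\begin{enumerate}
\item[(i)] $\Om$ is bounded, smooth and simply connected, and $\lambda_0=1$;
\item[(ii)] $\Om=B_{\tan(\theta/2)}$ with $\theta\le165^\circ$, and $\lambda_0=2/(1+|z|^2)$.
\end{enumerate}
If $\|\lambda-\lambda_0\|_{C^{2,\gamma}(\overline\Om)}$ is small enough, then the minimizer of $\cA$ is unique up to rigid motions and is an orientation-preserving $C^2$ embedding of $\overline\Om$.
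\end{theorem}

Since a constant factor in $\lambda$ only rescales the minimizers, case (i) covers all sufficiently small spherical regions of a given smooth shape.

After the preliminaries in Section~\ref{s:aux}, we prove Theorem~\ref{t:reduction} in Section~\ref{s:reduction}, Theorems~\ref{t:cap} and~\ref{t:iso} in Section~\ref{s:caps}, and Theorem~\ref{t:embedding} in Section~\ref{s:embedding}.

\begin{remark}[Discussion of injectivity]
The minimum $E(M)$ is taken over all Sobolev maps. A reversal of orientation is penalized but not forbidden, as in \cite{LP,MS}. Hence $E(M)$ is always a lower bound for classical projections, that is, for embeddings with positive Jacobian. The classical problem is solved whenever the minimizer is such an embedding, as it is for caps with $\theta\le165^\circ$ and in Theorem~\ref{t:embedding}. We do not solve the problem with the injectivity constraint for general regions. The constraint can be active: even \eqref{e:airymap} folds when $\theta$ is close to $\pi$. Likewise, Theorem~\ref{t:iso} concerns the unconstrained minimum. Its counterpart for conformal local diffeomorphisms is Proposition~\ref{p:chebyshev}.
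\end{remark}

\section{Auxiliary results}\label{s:aux}

We begin with the solvability of the Cauchy--Riemann equation and the fact that the Beurling transform is an isometry of $L^2$, see \cite[Chapter 4]{AIM}.

\begin{proposition}\label{p:cauchy}
Every $v\in\dot W^{1,2}(\bbC)$ satisfies $\|v_z\|_{L^2(\bbC)}=\|v_{\bar z}\|_{L^2(\bbC)}$. For every $\eta\in L^2(\bbC)$, each of the equations $v_z=\eta$ and $v_{\bar z}=\eta$ has a solution in $\dot W^{1,2}(\bbC)$, unique up to a constant. If $\eta$ has compact support, the first one is solved by the convolution of $\eta$ with $1/(\pi\bar z)$.
\end{proposition}

The function $W$ is a Moreau envelope of $V$. We write $W'$ for its right derivative.

\begin{lemma}\label{l:W}
The function $P$ is well defined and continuous. The function $W$ is nonnegative, strictly convex and locally Lipschitz on $[0,\infty)$, it vanishes only at $1$, and
\begin{equation}\label{e:growth}
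\sigma\le2+W(\sigma)/W(2)\qquad\text{for all }\sigma\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $(p,\sigma)\mapsto V(p)+\mu(p-\sigma)^2$ is continuous and strictly convex on $[0,\infty)\times\bbR$. It is coercive in $p$, locally uniformly in $\sigma$. So the minimizer in \eqref{e:W} is unique and depends continuously on $\sigma$, and \eqref{e:W} defines a finite strictly convex function on all of $\bbR$. Clearly $W\ge0=W(1)$. Convexity gives $W(\sigma)\ge(\sigma-1)W(2)$ for $\sigma\ge2$, which implies \eqref{e:growth}.
\end{proof}

Next we recall the isoperimetric inequalities of Bol and Alexandrov, see \cite{Bandle} and \cite[Section 2.2]{BZ}.

\begin{theorem}\label{t:bol}
Let $D$ be a smooth compact Riemannian disc with area $S$ and boundary length $L$.
\begin{enumerate}
\item[(1)] If $K\le1$ and $S<4\pi$, then $L^2\ge S(4\pi-S)$, with equality only if $D$ is isometric to a cap of the unit sphere.
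\item[(2)] In general, $L^2\ge\big(4\pi-2\int_DK^+\dd A\big)S$.
\end{enumerate}
\end{theorem}

Section~\ref{s:embedding} uses the rigidity estimate of Friesecke, James, and M\"uller \cite[Theorem 3.1]{FJM}.

\begin{theorem}\label{t:fjm}
Let $\Om\subset\bbR^2$ be a bounded Lipschitz domain. There is a constant $C(\Om)$ such that every $y\in W^{1,2}(\Om;\bbR^2)$ satisfies
\[
\min_{T\in SO(2)}\int_\Om|\nabla y-T|^2\dd x\le C(\Om)\int_\Om\dist^2(\nabla y,SO(2))\dd x .
\]
\end{theorem}

\section{Reduction to holomorphic maps}\label{s:reduction}

Theorem~\ref{t:reduction} follows from two comparison lemmas and from the following compactness statement.

\begin{proposition}[Compactness]\label{p:compact}
Let $h_j$ be holomorphic in $\Om$ with $\sup_j\cJ(h_j)<\infty$. After adding constants and passing to a subsequence, $h_j$ converges locally uniformly to a holomorphic function $h$, and $\cJ(h)\le\liminf_j\cJ(h_j)$.
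\end{proposition}

\begin{proof}
By \eqref{e:growth},
\begin{equation}\label{e:L1}
\int_\Om\lambda|h_j'|\dd x\le2\area(M)+\cJ(h_j)/W(2).
\end{equation}
Since $\lambda$ is locally bounded away from zero, the mean value property shows that the $h_j'$ are locally uniformly bounded. We normalize $h_j$ to vanish at a fixed point and apply Montel's theorem. The derivatives then converge pointwise, and Fatou's lemma gives the inequality.
\end{proof}

\begin{lemma}[Lower bound]\label{l:lower}
Let $\cE(f)<\infty$. Then $f=h+v$, where $h$ is holomorphic in $\Om$, $v\in\dot W^{1,2}(\bbC)$, and $\cJ(h)\le\cE(f)$. If equality holds, then $v$ satisfies \eqref{e:v}.
\end{lemma}

\begin{proof}
We have $\mu\int_\Om|f_{\bar z}|^2\dd x\le\cE(f)$. Let $v\in\dot W^{1,2}(\bbC)$ solve $v_{\bar z}=\chi_\Om f_{\bar z}$. By Weyl's lemma, $h:=f-v$ is holomorphic in $\Om$. Proposition~\ref{p:cauchy} yields
\[
\int_\Om|f_{\bar z}|^2\dd x=\int_\bbC|v_z|^2\dd x=\int_\Om|f_z-h'|^2\dd x+\int_{\bbC\setminus\Om}|v_z|^2\dd x .
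\]
Therefore, with $\sigma:=|h'|/\lambda$,
\[
\cE(f)\ge\int_M\Big(V(p)+\mu\frac{|f_z-h'|^2}{\lambda^2}\Big)\dd A\ge\int_M\big(V(p)+\mu(p-\sigma)^2\big)\dd A\ge\cJ(h).
\]
Equality in the first step means that $v_z=0$ a.e.\ outside $\Om$. Equality in the second means that $f_z=|f_z|\xi$ and $h'=|h'|\xi$ a.e.\ for one measurable $\xi$ with $|\xi|=1$. Equality in the third means that $p=P(\sigma)$ a.e. Together these give \eqref{e:v}.
\end{proof}

\begin{lemma}[Upper bound]\label{l:upper}
Let $\cJ(h)<\infty$, and let $\xi$ be measurable with $|\xi|=1$ and $h'=|h'|\xi$. Then \eqref{e:v} has a solution $v\in\dot W^{1,2}(\bbC)$, and
\begin{equation}\label{e:upper}
\cE(h+v)=\cJ(h)-\mu\int_{\bbC\setminus\Om}|v_{\bar z}|^2\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the right-hand side of \eqref{e:v} and $\sigma:=|h'|/\lambda$. By \eqref{e:W},
\[
\cJ(h)=\int_MV(P(\sigma))\dd A+\mu\int_\bbC|\eta|^2\dd x .
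\]
Hence $\eta\in L^2(\bbC)$, and $v$ exists by Proposition~\ref{p:cauchy}. In $\Om$, the map $f=h+v$ satisfies $f_z=\lambda P(\sigma)\xi$ and $f_{\bar z}=v_{\bar z}$. So
\[
\cE(f)=\int_MV(P(\sigma))\dd A+\mu\int_\Om|v_{\bar z}|^2\dd x ,
\]
and \eqref{e:upper} follows from $\|v_{\bar z}\|_{L^2(\bbC)}=\|\eta\|_{L^2(\bbC)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
Since $\cJ(0)=W(0)\area(M)<\infty$, Proposition~\ref{p:compact} provides a minimizer of $\cJ$. By Lemma~\ref{l:lower}, $\inf\cE\ge\min\cJ$. Let $h$ be any minimizer of $\cJ$ and let $v$ solve \eqref{e:v}. Then \eqref{e:upper} shows that $h+v$ minimizes $\cE$, that the two minima agree, and that $v_{\bar z}=0$ a.e.\ outside $\Om$. As $v_z$ vanishes there by \eqref{e:v}, so does $\nabla v$.

Conversely, let $f$ minimize $\cE$ and write $f=h+v$ as in Lemma~\ref{l:lower}. Then $\cJ(h)\le\cE(f)=\min\cJ$. So $h$ is a minimizer, equality holds, and $v$ solves \eqref{e:v}.
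\end{proof}

\section{Proof of the extremal properties of caps}\label{s:caps}

We first minimize $\cJ$ on a rotationally symmetric disc.

\begin{proof}[Proof of Theorem~\ref{t:cap}]
\emph{The best holomorphic map.} Let $\cJ(h)<\infty$, and let $m(r)$ be the mean of $|h'|$ over the circle $\{|z|=r\}$. Since $|h'|$ is continuous and subharmonic, $m$ is continuous and nondecreasing on $[0,R)$. By the estimate \eqref{e:L1}, $\lambda m$ is integrable, so we can define $c\ge0$ by
\begin{equation}\label{e:mean}
\int_\Om(m-c)\lambda\dd x=0 .
\end{equation}
There is $r_0\in[0,R)$ with $m(r_0)=c$. Jensen's inequality on each circle and the convexity of $W$ give
\begin{equation}\label{e:jensen}
\cJ(h)\ge\int_MW(m/\lambda)\dd A\ge\int_MW(c/\lambda)\dd A+\int_\Om W'(c/\lambda)\,(m-c)\,\lambda\dd x .
\end{equation}
By \eqref{e:mean}, the last integral equals
\[
\int_\Om\Big(W'\big(c/\lambda\big)-W'\big(c/\lambda(r_0)\big)\Big)(m-c)\,\lambda\dd x .
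\]
This is nonnegative, because the first two factors are nondecreasing in $r$ and vanish at $r_0$. Thus $\cJ(h)\ge\cJ(cz)$. As $W$ is strictly convex, equality in \eqref{e:jensen} forces $|h'|=m=c$, and then $h'$ is constant.

The function $c\mapsto\cJ(cz)$ is continuous, strictly convex and coercive on $[0,\infty)$, so it has a unique minimizer $c_*$. Since $W$ decreases strictly on $[0,1]$, the value $c=\min\lambda$ is better than $c=0$. Hence $c_*>0$, and $h=c_*z$ is the only minimizer of $\cJ$ up to rigid motions.

\emph{The minimizer of $\cE$.} For $h=c_*z$ we have $\xi=1$, and the right-hand side of \eqref{e:v} is a bounded radial function $\eta$ with compact support. The solution is $v(z)=2z|z|^{-2}\int_0^{|z|}\eta(r)\,r\dd r$. Theorem~\ref{t:reduction} now gives \eqref{e:radial} and the uniqueness.

\emph{Airy's projection.} Let $\cE=\cA$ and $\lambda=2/(1+|z|^2)$, and put $\ell(t):=t^{-1}\log(1+t)$. The Euclidean mean of $\lambda$ over $B_r$ is $2\ell(r^2)$. By \eqref{e:half}, $c_*=2\ell(R^2)$. Since $\lambda P(c_*/\lambda)=(\lambda+c_*)/2$, formula \eqref{e:radial} becomes \eqref{e:airymap}. Moreover,
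\begin{equation}\label{e:capvalue}
\min\cA=\int_\Om\lambda^2\dd x-\pi R^2c_*^2=4\pi\bigg(\frac{R^2}{1+R^2}-\frac{\log^2(1+R^2)}{R^2}\bigg).
\end{equation}
The smooth map \eqref{e:airymap} is an orientation-preserving embedding of $\overline{B_R}$ if and only if
\[
\frac{\mathrm{d}|f|}{\mathrm{d}r}=\ell(R^2)-\Big(\ell(r^2)-\frac2{1+r^2}\Big)>0\qquad\text{on }[0,R].
\]
We claim that the bracket is at most $1/15$. Indeed, the function $\varphi(t):=\log(1+t)-\frac{2t}{1+t}-\frac t{15}$ vanishes at $0$, and $\varphi'$ has the sign of $-(t^2-13t+16)$. Its only local maximum in $(0,\infty)$ lies in $(11,12)$, where $\varphi\le\log13-\frac{11}6-\frac{11}{15}<0$. So $\varphi\le0$, which is the claim. For $\theta\le165^\circ$ we have $R^2<60$, and therefore $\ell(R^2)>\ell(60)>1/15$, as required.

On the other hand, the bracket is positive at $r^2=10$, while $\ell(R^2)\to0$ as $\theta\to\pi$. So the map folds for $\theta$ close to $\pi$.
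\end{proof}

\begin{remark}[Discussion of negative curvature]
The monotonicity of $\lambda$ cannot be dropped. Let $\cE=\cA$ and $\lambda=2/(1-|z|^2)$ on $B_R$, $R<1$. The least value of $\cJ$ among maps with $h'=cz^n$ is
\[
\area(M)-\Big(\int_\Om\lambda|z|^n\dd x\Big)^2\Big/\int_\Om|z|^{2n}\dd x .
\]
For $n=0$ the subtracted term is $4\pi R^{-2}\log^2(1-R^2)$. For $n=\lfloor1/(1-R)\rfloor$ and $R$ close to $1$, it is at least a constant times $1/(1-R)$, as one sees by restricting the first integral to $2R-1<|z|<R$. So the optimal $h'$ is not constant. A minimizer has $f_z=\frac12(\lambda+|h'|)h'/|h'|$, which is a radial function only if $h'$ is constant. Hence no minimizer on a large hyperbolic disc is azimuthal.
\end{remark}

For Theorem~\ref{t:iso} we test $\cJ$ with Chebyshev's projection, the conformal map whose scale is constant on the boundary (see \cite{Milnor}).

\begin{proposition}\label{p:chebyshev}
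Under the assumptions of Theorem~\ref{t:iso}, there is a holomorphic function $h$ on $M$ without critical points such that $\cJ(h)\le E(M_*)$. The inequality is strict unless $M$ is isometric to $M_*$.
\end{proposition}

We prepare the proof with two lemmas. The second one uses the level set method of Talenti \cite{Talenti} and Bandle \cite{Bandle}. Until the end of this section, $\nabla$, $\Delta$, lengths and areas refer to the metric of $M$.

\begin{lemma}\label{l:u}
The surface $M$ is conformally equivalent to $B_1$. In this chart there is $u\in C^\infty(B_1)\cap C^0(\overline{B_1})$ with $\Delta u=K$ in $B_1$ and $u=0$ on $\partial B_1$.
\end{lemma}

\begin{proof}
By the Gauss--Bonnet theorem, $M$ is not a sphere. So it is conformally equivalent to $\bbC$ or to $B_1$. In such a chart, let $S(r)$ be the area of $\{|z|<r\}$ and $L(r)$ the length of its boundary. The Cauchy--Schwarz inequality and Theorem~\ref{t:bol}(1) give
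\[
2\pi rS'(r)\ge L(r)^2\ge(4\pi-A)S(r).
\]
Thus $r^{-\beta}S(r)$ is nondecreasing for $\beta:=(4\pi-A)/2\pi>0$. As $S\le A$, the chart cannot be $\bbC$, and $S(r)\le Ar^\beta$.

This bound also holds after any M\"obius change of the chart. So the Green function $G(z,\zeta)=\frac1{2\pi}\log\big|\frac{1-\bar z\zeta}{z-\zeta}\big|$ satisfies
\[
\area\{G(z,\cdot)>t\}\le Ae^{-2\pi\beta t}\qquad\text{for all }z\in B_1,\ t>0 .
\]
In particular, the functions $G(z,\cdot)$ are bounded in $L^2(\mathrm{d}A)$. They tend to zero pointwise as $|z|\to1$, hence also in $L^1(\mathrm{d}A)$ by Vitali's theorem. The function $u(z):=-\int_MG(z,\cdot)K\dd A$ has the required properties.
\end{proof}

\begin{lemma}\label{l:level}
Let $s(t):=\area\{u<t\}$ and $I:=(\min u,\max u)$, with the extrema taken over $\overline{B_1}$. Then $e^t(4\pi-s(t))$ is nonincreasing on $I$. If this function is constant on $I$, then for every regular value $t\in I\setminus\{0\}$ the set $\{u<t\}$ is relatively compact in $M$ and isometric to a cap of the unit sphere.
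\end{lemma}

\begin{proof}
Let $t\in I\setminus\{0\}$ be a regular value. Then $\{u=t\}$ is a nonempty compact subset of $B_1$ consisting of finitely many disjoint smooth Jordan curves. An innermost one bounds an open disc $D$ on which $u-t$ does not vanish. Let $S$ be the area of $D$ and $L$ the length of $\partial D$. By the coarea formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:coarea}
s'(t)=\int_{\{u=t\}}\frac1{|\nabla u|}\ge\int_{\partial D}\frac1{|\nabla u|}\ge\frac{L^2}{\Phi},\qquad\text{where }\Phi:=\int_{\partial D}|\nabla u|>0 .
\end{equation}

Suppose first that $u<t$ in $D$. Then $S\le s(t)$ and $\Phi=\int_DK\dd A\le S$. By Theorem~\ref{t:bol}(1),
\begin{equation}\label{e:case1}
s'(t)\ge L^2/S\ge4\pi-S\ge4\pi-s(t).
\end{equation}
Suppose next that $u>t$ in $D$, and put $\kappa:=2\int_DK^+\dd A$. Then
\[
0<\Phi=-\int_DK\dd A=\int_D|K|\dd A-\kappa\le S-\kappa .
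\]
Since $S<4\pi$, Theorem~\ref{t:bol}(2) gives
\begin{equation}\label{e:case2}
s'(t)\ge\frac{(4\pi-\kappa)S}{S-\kappa}\ge4\pi>4\pi-s(t).
\end{equation}
By Sard's theorem, the nondecreasing function $-\log(4\pi-s(t))$ therefore has derivative at least $1$ a.e.\ in $I$. Its increment over any subinterval of $I$ is at least the integral of its derivative, and the first assertion follows.

If $e^t(4\pi-s(t))$ is constant, then $s'=4\pi-s$ on $I$. So the second case cannot occur, and equality holds throughout \eqref{e:case1}. By Theorem~\ref{t:bol}(1), $D$ is a cap. The open set $\{u<t\}$ contains $D$, does not meet $\partial D$, and has the same area as $D$. Hence it equals $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chebyshev}]
\emph{The inequality.} By the proof of Theorem~\ref{t:cap}, $E(M_*)=\int_{M_*}W(\sigma_*)\dd A$, where $\sigma_*=c_*(1+|z|^2)/2$. In $M_*$, the circle $\{|z|=r\}$ encloses the area $S=4\pi r^2/(1+r^2)$. On this circle $\sigma_*=k/(4\pi-S)$, where $k:=2\pi c_*$. Hence
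\[
n_*(\tau):=\area\{\sigma_*<\tau\}=\min\big\{A,\max\{0,4\pi-k/\tau\}\big\}\qquad\text{for }\tau>0 .
\]
On $M$ we set $\sigma:=ce^u$, with $c>0$ chosen so that $\int_M\sigma\dd A=\int_{M_*}\sigma_*\dd A$. Since $K=-\Delta\log\lambda$, the function $\log(\lambda\sigma)$ is harmonic in $B_1$. So there is a holomorphic $h$ with $|h'|=\lambda\sigma>0$. Put
\[
n(\tau):=\area\{\sigma<\tau\}=s\big(\log(\tau/c)\big).
\]

Let $\tau_-\le\tau_+$ be the infimum and the supremum of $\sigma$. By Lemma~\ref{l:level}, $\tau(4\pi-n(\tau))$ is nonincreasing on $(\tau_-,\tau_+)$. Thus there is $\tau_0\in[\tau_-,\tau_+]$ such that $n(\tau)\le4\pi-k/\tau$ on $(\tau_-,\tau_0)$ and $n(\tau)\ge4\pi-k/\tau$ on $(\tau_0,\tau_+)$. Moreover, $0\le n\le A$, with $n=0$ below $\tau_-$ and $n=A$ above $\tau_+$. Consequently,
\begin{equation}\label{e:cross}
n\le n_*\ \text{ a.e.\ on }(0,\tau_0),\qquad n\ge n_*\ \text{ a.e.\ on }(\tau_0,\infty).
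\end{equation}

We conclude as in the cut criterion of Karlin and Novikoff \cite{KN}. The functions $\sigma$ and $\sigma_*$ are bounded and have the same integral, so $\int_0^\infty(n-n_*)\dd\tau=0$. The layer cake formula and \eqref{e:cross} yield
\begin{equation}\label{e:cut}
E(M_*)-\cJ(h)=\int_0^\infty\big(W'(\tau)-W'(\tau_0)\big)\big(n(\tau)-n_*(\tau)\big)\dd\tau\ge0 .
\end{equation}

\emph{The case of equality.} Suppose that \eqref{e:cut} is an equality. Since $W'$ is strictly increasing, $n=n_*$ a.e. As $n$ is monotone and $n_*$ is continuous, they agree everywhere. So $s$ is continuous and $I$ is not empty. On $I$ we have $0<s<A$, and therefore $e^t(4\pi-s(t))=k/c$. By Lemma~\ref{l:level}, $D_t:=\{u<t\}$ is a relatively compact cap for every regular value $t\in I\setminus\{0\}$.

Relative compactness is impossible for $t>0$, so $\max u=0$. By continuity, $s(t)\to A$ as $t\uparrow0$. Thus $K=1$ almost everywhere, hence everywhere. The maximum principle gives $u<0$ in $M$, so $M$ is the increasing union of the caps $D_t$. On $D_t$ the function $u$ solves $\Delta u=1$ with constant boundary values. It is therefore radial, and its only minimum point is the center of $D_t$. Hence all the $D_t$ have the same center, and $M$ is isometric to $M_*$.
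\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
By Lemma~\ref{l:u}, Theorem~\ref{t:reduction} applies to $M$. With $h$ from Proposition~\ref{p:chebyshev}, we obtain $E(M)\le\cJ(h)\le E(M_*)$, and the last inequality is strict unless $M$ is isometric to $M_*$. Finally, \eqref{e:iso} follows from \eqref{e:capvalue}, because $\alpha=R^2/(1+R^2)$.
\end{proof}

\section{Proof of injectivity}\label{s:embedding}

We construct a regular critical point of $\cJ$ by linearization and then use a rigidity estimate to show that it is the global minimizer. This scheme goes back to Zhang \cite{Zhang}. In this section $\Delta$ is the Euclidean Laplacian and $\|\cdot\|$ is the norm of $L^2(\Om,\mathrm{d}x)$.

\begin{proof}[Proof of Theorem~\ref{t:embedding}]
Multiplying $\lambda$ and $f$ by the same constant multiplies $\cA$ by its square. So we may assume that $\lambda_0$ has Euclidean mean $1$. Let $\mathcal H$ be the space of holomorphic functions in $L^2(\Om)$. Since $\Om$ is simply connected, minimizing $\cJ$ amounts to minimizing
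\[
J_\lambda(F):=\int_\Om(|F|-\lambda)^2\dd x\qquad\text{over }F=h'\in\mathcal H .
\]
In both cases $1-\lambda_0$ is orthogonal to all square-integrable harmonic functions. In case (ii) this is the mean value property.

\emph{Rigidity.} We claim that there is $c>0$ such that
\begin{equation}\label{e:rigid}
J_{\lambda_0}(G)-J_{\lambda_0}(1)\ge c\min_{\omega\in\bbC,\,|\omega|=1}\|G-\omega\|^2\qquad\text{for all }G\in\mathcal H .
\end{equation}
In case (i) this is Theorem~\ref{t:fjm}, applied to a primitive of $G$. In case (ii) we write $G=\sum_ja_jz^j$ and compute
\begin{align*}
J_{\lambda_0}(G)-J_{\lambda_0}(1)&=\int_\Om\lambda_0(|G|-1)^2\dd x+\int_\Om(1-\lambda_0)|G|^2\dd x\\
&=\int_\Om\lambda_0(|G|-1)^2\dd x+\sum_{j\ge0}(1-m_j)\|a_jz^j\|^2,
\end{align*}
where $m_j$ is the mean of $\lambda_0$ with respect to the weight $|z|^{2j}$. Since $\lambda_0$ is strictly decreasing, $1=m_0>m_1\ge m_j$ for $j\ge1$. So the right-hand side controls both $\||G|-1\|^2$ and $\|G-a_0\|^2$. The triangle inequality gives \eqref{e:rigid}.

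\emph{The linearized problem.} Let $X$ be the space of real harmonic functions in $C^{2,\gamma}(\overline\Om)$. Let $Q$ be the orthogonal projection of $L^2(\Om;\bbR)$ onto the harmonic functions; its kernel is $\Delta W^{2,2}_0(\Om)$. For a positive $\varrho\in C^\infty(\overline\Om)$ and $k\in C^{2,\gamma}(\overline\Om)$, the clamped plate problem
\[
\Delta\big(\varrho^{-1}(k+\Delta\psi)\big)=0,\qquad\psi\in W^{2,2}_0(\Om),
\]
has a unique solution by the Lax--Milgram lemma. The Schauder theory for this problem \cite{ADN} gives $\|\psi\|_{C^{4,\gamma}}\le C\|k\|_{C^{2,\gamma}}$. For $\varrho=1$ we have $Qk=k+\Delta\psi$, so $Q\colon C^{2,\gamma}(\overline\Om)\to X$ is bounded. For general $\varrho$ and $k\in X$, the function $w=\varrho^{-1}(k+\Delta\psi)\in X$ solves $Q(\varrho w)=k$. Also, $Q(\varrho w)=0$ with $w\in X$ implies $\int_\Om\varrho w^2\dd x=0$. Thus $w\mapsto Q(\varrho w)$ is an isomorphism of $X$.

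Since $\lambda_0\le1$ on $\partial\Om$, we can write $2-\lambda_0=\varrho+\varrho_1$ with $\varrho$ as above and $\varrho_1\in C_c^\infty(\Om)$. The map $w\mapsto Q(\varrho_1w)$ is compact on $X$ by interior estimates for harmonic functions. Hence
\[
\mathcal Lw:=Q\big((2-\lambda_0)w\big)
\]
is a Fredholm operator of index zero on $X$. For $w\in X$, let $\tilde w\in X$ be the harmonic conjugate which vanishes at a fixed point. We insert $G=e^{t(w+i\tilde w)}$ into \eqref{e:rigid}, use $|G-\omega|\ge|e^{tw}-1|$, divide by $t^2$ and let $t\to0$. This gives
\[
\int_\Om(2-\lambda_0)w^2\dd x\ge c\|w\|^2 .
\]
So $\mathcal L$ is injective, and therefore invertible.

The smooth map $(w,\lambda)\mapsto Q(e^{2w}-\lambda e^w)$ from $X\times C^{2,\gamma}(\overline\Om)$ to $X$ vanishes at $(0,\lambda_0)$, and its derivative in $w$ at this point is $\mathcal L$. For $\lambda$ near $\lambda_0$, the implicit function theorem provides $w_\lambda\in X$ with
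\begin{equation}\label{e:critical}
Q\big(e^{2w_\lambda}-\lambda e^{w_\lambda}\big)=0 ,
\end{equation}
and $F_\lambda:=e^{w_\lambda+i\tilde w_\lambda}\to1$ in $C^{2,\gamma}(\overline\Om)$ as $\lambda\to\lambda_0$.

\emph{Global minimality.} Put $\rho:=|F_\lambda|$. Every $F\in\mathcal H$ has the form $F_\lambda G$ with $G\in\mathcal H$. After multiplying $F$ by a unimodular constant, we may assume that the minimum in \eqref{e:rigid} is attained at $\omega=1$. By \eqref{e:critical}, $\rho^2-\lambda\rho$ is orthogonal to $\re G-1$. Hence
\[
J_\lambda(F)-J_\lambda(F_\lambda)=\int_\Om\Big(\rho^2|G-1|^2-2\lambda\rho\,(|G|-\re G)\Big)\dd x .
\]
The same identity with $\lambda=\lambda_0$ and $\rho=1$ expresses $J_{\lambda_0}(G)-J_{\lambda_0}(1)$. Since $0\le2(|G|-\re G)\le|G-1|^2$, subtracting the two identities and using \eqref{e:rigid} gives
\[
J_\lambda(F)-J_\lambda(F_\lambda)\ge\big(c-\|\rho^2-1\|_{L^\infty}-\|\lambda\rho-\lambda_0\|_{L^\infty}\big)\|G-1\|^2\ge\frac c2\|G-1\|^2
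\]
for $\lambda$ close to $\lambda_0$. So the minimizers of $J_\lambda$ are exactly the unimodular multiples of $F_\lambda$.

\emph{Injectivity.} By Theorem~\ref{t:reduction}, up to rigid motions the only minimizer of $\cA$ is $f_\lambda=h_\lambda+v_\lambda$, where $h_\lambda$ is the primitive of $F_\lambda$ vanishing at a fixed point. The function $v_\lambda$ is constant on the connected set $\bbC\setminus\overline\Om$, and we take this constant to be zero. Then $v_\lambda\in W^{1,2}_0(\Om;\bbC)$, and \eqref{e:v} gives
\[
\Delta v_\lambda=2\,\partial_{\bar z}\big(\lambda F_\lambda/|F_\lambda|\big)\qquad\text{in }\Om .
\]
By the Schauder estimates, $f_\lambda\to f_{\lambda_0}$ in $C^2(\overline\Om)$ as $\lambda\to\lambda_0$. Up to a similarity, $f_{\lambda_0}$ is the identity in case (i) and the map \eqref{e:airymap} in case (ii). In both cases it is an orientation-preserving embedding of $\overline\Om$. Such embeddings form an open subset of $C^1(\overline\Om;\bbC)$, and the proof is complete.
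\end{proof}

\begin{remark}[Small regions]\label{r:linear}
In case (i) the operator $\mathcal L$ is the identity. Thus $w_\lambda=Q(\lambda-1)+O(\delta^2)$, where $\delta:=\|\lambda-1\|_{C^{2,\gamma}}$, and
\[
\min\cA=\|(\lambda-1)-Q(\lambda-1)\|^2+O(\delta^3).
\]
The spherical region with stereographic image $\varepsilon\Om$ has the conformal factor $2\varepsilon/(1+\varepsilon^2|z|^2)$ on $\Om$. Let $\psi\in W^{2,2}_0(\Om)$ solve $\Delta^2\psi=1$, so that $|z|^2-Q|z|^2=4\Delta\psi$. For this region we obtain
\[
\min\cA=(2\varepsilon)^6\int_\Om\psi\dd x+O(\varepsilon^8).
\]
The right-hand side of \eqref{e:iso} is $A^3/(192\pi^2)+O(A^4)$, and $A=(2\varepsilon)^2|\Om|+O(\varepsilon^4)$. Letting $\varepsilon\to0$ gives $\int_\Om\psi\dd x\le|\Om|^3/(192\pi^2)$, which is the inequality of \cite{ABLL} for smooth simply connected plates.
\end{remark}

\end{document}
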